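\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{constr}{Construction}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\St}{\operatorname{St}}
\newcommand{\eps}{\varepsilon}
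\newcommand{\sm}{\smallsetminus}
\newcommand{\vn}{\varnothing}

\begin{document}
\title[Minimum degree away from powers of two]{Minimum degree in simplicial complexes away from powers of two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha(s)$ be the infimum of $|\cS|/|V(\cS)|$ over all simplicial complexes $\cS$ whose minimum degree exceeds $s$. Reiher and Sch\"ulke determined $\alpha(2^k-m)$ for $k\ge m\ge1$. We show that for every positive integer $a$, and in the same range of $m$,
\[
\alpha(a2^k-m)=\frac{2^{k+1}\rho_a(k)-m+O_a(1)}{k+1}\,,
\]
where $\rho_a(k)$ is the value of an explicit linear program in $a$ variables. We solve this program for a large class of $a$, and we find $\alpha$ exactly on two new two-parameter families.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{(simplicial) complex} we mean a non-empty finite family $\cS$ of finite sets, called \emph{edges}, which contains all subsets of its members. The union of the edges is denoted by $V(\cS)$. We write $d_\cS(x)$ for the number of edges through a vertex $x$, and $\delta(\cS)$ for the least of these degrees. Our subject is the function
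\[
\alpha(s)=\inf\Big\{\frac{|\cS|}{|V(\cS)|}\colon V(\cS)\ne\vn\text{ and }\delta(\cS)>s\Big\}\,.
\]
Disjoint unions show that the infimum is unchanged if the empty edge is not counted.

By a reduction due to Frankl~\cite{F}, finding $\alpha(s)$ is equivalent to a problem of F\"uredi and Pach~\cite{FP} on traces of set systems, where this function is called $m(s)$. The formula
\begin{equation}\label{eq:RS}
\alpha(2^k-m)=\frac{2^{k+1}-m}{k+1}
\end{equation}
was proved by Frankl~\cite{F} for $m=1$, by Watanabe and Frankl~\cite{WF} for $m=2$, by Piga and Sch\"ulke~\cite{PS} for $m\le (k+1)/4$, and by Reiher and Sch\"ulke~\cite{RS} whenever $k\ge m\ge1$. Independently, Li, Ma, and Rong~\cite{LMR} settled all $m\le k+1$ for $k\ge49$. The values $\alpha(2^k)$ are also known~\cite{WF}. The survey~\cite{LMR2} records that the problem is open when $s$ is further from a power of two.

We treat the numbers $a2^k-m$ for every $a$. For $j\in\NN_0$ and $i\in\NN$, put
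\[
t_i(j)=j-\operatorname{dist}(j,2^i\ZZ)\,,
\]
which vanishes for $2^{i-1}\ge j$. Given $a$, a \emph{tariff} is a nondecreasing subadditive function $\pi\colon\NN_0\to\RR$ with $\pi(0)=0$ that is constant from $a$ onwards. Given also $k$, we call $\pi$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\pi(j)+\frac1{k+1}\sum_{i\ge1}\pi\big(t_i(j)\big)\le j
\end{equation}
for all $j\in[a]$. Let $\rho_a(k)$ be the maximum of $\pi(a)$ over all admissible tariffs. This is a linear program in the variables $\pi(1),\dots,\pi(a)$. Here is our main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all integers $a\ge2$ and $k\ge m\ge1$,
\[
\Big|\alpha(a2^k-m)-\frac{2^{k+1}\rho_a(k)-m}{k+1}\Big|\le\frac{2^{a^C}}{k+1}\,.
\]
For fixed $a$ and all large $k$, the number $\rho_a(k)$ is given by a rational function of $k$.
\end{theorem}

Since $\rho_1(k)=1$, formula~\eqref{eq:RS} is the case $a=1$, with no error term. For each fixed $a$, the theorem determines a quantity of order $2^k/k$ up to an additive error tending to zero. For many $a$ the linear program has a closed solution.

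\begin{theorem}\label{thm:closed}
Let $h_1,\dots,h_q\in\NN_0$ satisfy $h_i\ge h_{i+1}+2$ for $i<q$. Put $a_{q+1}=0$ and $a_i=2^{h_i}-a_{i+1}$ for $i\in[q]$, so that $a=a_1$ equals $2^{h_1}-2^{h_2}+\dots\pm2^{h_q}$. If $a\ge2$ and $k\ge a^C$, then
\[
\frac{\rho_a(k)}{k+1}=\sum_{i=1}^q\frac{a_i-a_{i+1}}{k+1+h_i}\,.
\]
\end{theorem}

For $a=2^r\pm1$ and $m=a+1$ our method also gives exact values.

\begin{theorem}\label{thm:exact}
For all integers $r\ge2$ and $k\ge2^{Cr}$,
\[
\alpha\big((2^r+1)(2^k-1)-1\big)=(2^{k+1}-2)\Big(\frac1{k+1}+\frac{2^r}{k+1+r+2^{1-r}}\Big)\,.
\]
If, in addition, $r=2$ or $r$ divides $k+1$, then
\[
\alpha\big((2^r-1)(2^k-1)-1\big)=(2^{k+1}-2)\Big(\frac1{k+1}+\frac{2^r-2}{k+1+r}\Big)\,.
\]
\end{theorem}

Together, the three theorems yield the following table for large $n=k+1$.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c|c|c|c}
$a$&$1$&$3$&$5$&$7$&$9$\\\hline
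$\rho_a(k)/n$&$\frac1n$&$\frac1n+\frac2{n+2}$&$\frac1n+\frac4{n+5/2}$&$\frac1n+\frac6{n+3}$&$\frac1n+\frac8{n+13/4}$
\end{tabular}
\end{center}

We do not obtain a formula for all $s$, because Theorem~\ref{thm:main} is informative only when $a$ is at most a small power of $k$. Construction~\ref{con:limit} shows that its error term has to depend on $a$.

\subsection*{Overview}
The constructions in Section~\ref{sec:upper} glue colexicographic initial segments together at vertices. A tariff assigns a price to each degree, and~\eqref{eq:adm} says that no such segment has fewer edges than the total price of its vertices. For the lower bound we extend this inequality, with a small error, to all complexes. Section~\ref{sec:prelim} collects our tools and proves Theorem~\ref{thm:closed}. In Section~\ref{sec:local} we use a stability theorem of Ellis, Keller, and Lifshitz~\cite{EKL} to show that the star of a vertex of small weight is close to an initial segment. In Section~\ref{sec:peel} we find a segment that is nearly detached from the rest of the complex, delete it, and apply induction. Section~\ref{sec:exact} refines this process to prove Theorem~\ref{thm:exact}.

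The vertex weights, and the use of Katona's theorem to bound them, are due to Frankl~\cite{F}. Averaging weights over groups of vertices is the method of~\cite{PS,LMR,RS}. The idea of relaxing the degree condition to make room for an induction comes from~\cite{RS}, and raising degrees by extra $2$-sets goes back to~\cite{WF}. Deleting a neighbourhood found by averaging occurs in work of Chase~\cite{Ch}. The linear program in Construction~\ref{con:main} is of the kind introduced by Gilmore and Gomory~\cite{GG}.

\section{Upper bounds}\label{sec:upper}

Logarithms are to base two. Throughout, $a\ge2$ and
\[
h=\lceil\log a\rceil\,,\quad n=k+1\,,\quad N=2^k\,,\quad M=N-1\,,\quad c=2/n\,,\quad\rho=\rho_a(k)\,.
\]
For any set system $\cF$ we use degrees $d_\cF(x)$ as above and put $\|\cF\|=\sum_{F\in\cF}|F|$. The \emph{join} of two complexes, placed on disjoint vertex sets, is $\cA*\cB=\{A\cup B\colon A\in\cA,\ B\in\cB\}$. Let $\cR(j)$ consist of the $j$ sets $F\subseteq\NN$ with $\sum_{i\in F}2^{i-1}<j$. Counting binary digits gives $t_i(j)=2d_{\cR(j)}(i)$. We write
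\[
e(j)=\sum_{i\ge1}t_i(j)=2\|\cR(j)\|\,.
\]
As $e(j)\le hj$ for $j\le a$, the tariff $j\mapsto\frac n{n+h}\min\{j,a\}$ is admissible. Hence
\begin{equation}\label{eq:rho}
a-ah/n\le\rho\le a\,.
\end{equation}

\begin{lemma}\label{lem:glue}
Let $D\in\NN$. If the vertex set of a complex $\cS$ can be partitioned into $Y\ge1$ classes, each with degree sum at least $D$, then $\alpha(D-1)\le(|\cS|-1)/Y$.
\end{lemma}

\begin{proof}
Let $X=V(\cS)$, let $\varphi\colon X\to[Y]$ describe the partition, and let $\Gamma=\ZZ_3^X$ have the standard basis $(\mathbf 1_x)_{x\in X}$. For each $g\in\Gamma$, embed $\cS$ into $[Y]\times\Gamma$ by $x\mapsto(\varphi(x),g+\mathbf 1_x)$. A nonzero difference $\mathbf 1_x-\mathbf 1_{x'}$ determines $x$ and $x'$, so two of these copies share at most one vertex. Their union $\cT$ therefore has $|\Gamma|(|\cS|-1-|X|+Y)$ non-empty edges. Moreover, $(y,g)$ has degree at least $D-f(y)$, where $f(y)=|\varphi^{-1}(y)|-1$.

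Take $2|X|$ disjoint copies of $\cT$, and add an $f(y)$-regular graph on the copies of each vertex $(y,g)$. All degrees are now at least $D$, and we have added $|\Gamma|(|X|-Y)/2$ edges per copy of $\cT$.
\end{proof}

\begin{constr}\label{con:main}
A \emph{bin} is a multiset of at most $a$ numbers from $[a]$ whose sum is at least $a$. For $j\in[a]$, let $T_j$ be the multiset formed by $n$ copies of $j$ and the nonzero numbers $t_i(j)$. Consider the problem of maximising $z$ subject to $q_1,\dots,q_a\ge0$ and
\[
\sum_{t\in T_j}q_t\le nj\ \text{ for all }j\in[a]\,,\qquad\sum_{t\in\beta}q_t\ge z\ \text{ for all bins }\beta\,.
\]
Given a feasible solution and $j\le a$, let $\pi(j)$ be the minimum of $\sum_{t\in\beta}q_t$ over all multisets $\beta$ from $[a]$ with sum at least $j$. This defines an admissible tariff with $\pi(a)\ge z$, so the maximum is at most $\rho$. By duality, after clearing denominators, there are $x_j,y_\beta\in\NN_0$ with
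\[
Y=\sum_\beta y_\beta>0\quad\text{ and }\quad n\sum_jjx_j\le\rho Y
\]
such that the multiset $\sum_jx_jT_j$ contains $\sum_\beta y_\beta\beta$.

Let $m\in[k]$ and $u=\lfloor(m-1)/a\rfloor$. The complex $\cR(2N-u)*\cR(j)$ has $j(2N-u)$ edges. Its vertices can be labelled by the members of $T_j$ so that a vertex labelled $t$ has degree at least $t(N-u)$. Take $x_j$ disjoint copies of it for each $j$. Group the vertices into $Y$ classes according to the bins, placing unused vertices arbitrarily. Each class has degree sum at least $a(N-u)>aN-m$. Since $m-a\le au<n$, Lemma~\ref{lem:glue} and~\eqref{eq:rho} give
\begin{equation}\label{eq:upper}
\alpha(aN-m)\le\frac{(2N-u)\rho}n\le\frac{2N\rho-m+a+h}n\,.
\end{equation}
\end{constr}

\begin{constr}\label{con:exact}
Let $a=2^r\pm1$ and $k$ be as in Theorem~\ref{thm:exact}. With $|B|=r$ and $v\notin B$, the complex $\cR(a)$ has the form
\begin{equation}\label{eq:H}
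2^B\sm\{B\}\ \text{ if }a=2^r-1\,,\qquad 2^B\cup\{\{v\}\}\ \text{ if }a=2^r+1\,.
\end{equation}
The vertices in $B$ have degree $(a-1)/2$. Accordingly, $\nu=e(a)/(a-1)$ equals $r$ or $r+2^{1-r}$.

We need a disjoint union $\cB$ of complexes $2^K\sm\{K\}$ with $|K|=n$, together with subcomplexes $\cH_1,\dots,\cH_q\cong\cR(a)$ such that $\sum_id_{\cH_i}(y)=(a-1)/2$ for every $y\in V(\cB)$. If $a=2^r-1$ and $r\mid n$, split one set $K$ into $r$-sets. If $a=3$, pair off the vertices of two sets $K$. If $a=2^r+1$, take $2^{r-1}\nu$ sets $K$. Since $k$ is large, we have $\lfloor n/r\rfloor\ge n/\nu$, so they accommodate $q=2^{r-1}n$ disjoint $r$-sets. Each of the $n$ remaining vertices plays the role of $v$ exactly $2^{r-1}$ times. In all cases $|V(\cB)|=\nu q$.

For each $i\in[q]$ add a new $n$-set $A_i$ of vertices and all edges $F\cup H$ with $\vn\ne F\subsetneq A_i$ and $H\in\cH_i$. The resulting complex has $q(n+\nu)$ vertices, all of degree $aM$, and $q(2aM+cM\nu)$ non-empty edges. Thus
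\begin{equation}\label{eq:astar}
\alpha(aM-1)\le\alpha_\star\,,\quad\text{ where }\alpha_\star=cM\big(1+(a-1)\theta\big)\text{ and }\theta=\frac n{n+\nu}\,.
\end{equation}
This is the upper bound in Theorem~\ref{thm:exact}.
\end{constr}

\begin{constr}\label{con:limit}
Let $a=2N-1$. The complex $\cR(4N^2-N)$ has $2n$ vertices and minimum degree at least $aN$, whence $\alpha(aN-1)\le(4N^2-N-1)/(2n)$. On the other hand, the numbers $t_i(j)$ are even and at most $j$, so the tariff with $\pi(j)=\lceil j/2\rceil$ for $j\le a$ is admissible and $\rho\ge N$. For this $a$ and $m=1$, the error in Theorem~\ref{thm:main} is therefore at least $(a-1)/(4n)$.
\end{constr}

\section{Preliminaries}\label{sec:prelim}

From now on, $X=O(Y)$ means that $|X|\le a^{C'}Y$ for an absolute constant $C'$. We assume $k\ge a^{C_1}$, where the absolute constant $C_1$ is large compared with all these constants $C'$. In particular, terms $O(1/n)$ are small and terms $2^{O(1)}$ are at most $\sqrt N$. For $k<a^{C_1}$ the estimate in Theorem~\ref{thm:main} is trivial if $C$ is large enough, by~\eqref{eq:rho} and because $2^{[n+h]}$ shows $\alpha(aN-m)\le4aN/n$.

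\subsection{Isoperimetric inequalities}
We quote four results. The edge-isoperimetric inequality for the cube (see~\cite{Hart}) implies that every finite set system $\cF$ satisfies
\begin{equation}\label{eq:iso}
\big|\{(F,x)\colon x\in F\in\cF\text{ and }F\sm\{x\}\in\cF\}\big|\le\tfrac12|\cF|\log|\cF|\,.
\end{equation}
For a complex, the left side is $\|\cF\|$. Harris's inequality~\cite{Harris} implies that if $f$ is nonincreasing, then the average of $f(|F|)$ over a subcomplex of $2^{[k]}$ is at least its average over $2^{[k]}$.

\begin{theorem}[Katona~\cite{K}]\label{thm:katona}
If $\cA$ is a complex and $f\colon\NN_0\to\RR$ is nonincreasing, then $\sum_{F\in\cA}f(|F|)\ge\sum_{F\in\cR(|\cA|)}f(|F|)$.
\end{theorem}

\begin{theorem}[Ellis, Keller, and Lifshitz~\cite{EKL}]\label{thm:EKL}
There is an absolute constant $C_0$ such that for every complex $\cA$ some copy $\cR\subseteq2^{V(\cA)}$ of $\cR(|\cA|)$ satisfies $|\cA\triangle\cR|\le C_0(\|\cR\|-\|\cA\|)$.
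\end{theorem}

In~\cite{EKL} this is stated for arbitrary set systems in terms of the edge boundary, which for a complex has size $|V(\cA)||\cA|-2\|\cA\|$. There the copy may also be reflected in some coordinates. As $\cA$ is a complex, undoing a reflection cannot decrease the intersection with $\cA$, and the above version follows.

For $i\ge j$ and a new vertex $z$, apply Theorem~\ref{thm:katona} to $\cR(i)\cup\{F\cup\{z\}\colon F\in\cR(j)\}$ with $f(x)=-x$. This gives the well-known inequality
\begin{equation}\label{eq:super}
e(i+j)\ge e(i)+e(j)+2\min\{i,j\}\,.
\end{equation}

\subsection{Tariffs}
We extend tariffs to $[0,\infty)$ by linear interpolation. They remain subadditive, since $\pi(x)+\pi(y)-\pi(x+y)$ is affine on each of the lattice triangles cut out by the lines on which $x$, $y$, or $x+y$ is an integer. All slopes lie in $[0,\pi(1)]$. By~\eqref{eq:super} and $e(j)-e(j-1)\le2h$, the formula
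\[
\pi_0(j)=j-e(j)/n\qquad(0\le j\le a)
\]
defines a tariff.

\begin{fact}\label{fa:opt}
An admissible tariff $\pi$ with $\pi(a)=\rho$ satisfies, for all $j\in[a]$,
\begin{equation}\label{eq:near}
j-ah/n\le\pi(j)\le\min\big\{j,\ \pi_0(j)+O(n^{-2})\big\}\,.
\end{equation}
\end{fact}

\begin{proof}
By~\eqref{eq:adm} we have $\pi(j)\le j$. So $\pi(j)\ge\rho-\pi(a-j)\ge j-ah/n$ by~\eqref{eq:rho}. Inserting this lower bound for the terms $\pi(t_i(j))$ in~\eqref{eq:adm} gives $\pi(j)\le\pi_0(j)+ah^2/n^2$.
\end{proof}

\subsection{A special case of the linear program}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Put $h_{q+1}=0$, $E_i=a_i-a_{i+1}$, and $\kappa_i=\sum_{g=i}^qnE_g/(n+h_g)$. We have to prove $\rho=\kappa_1$. Note that $2^{h_i-1}\le E_i\le a_i\le2^{h_i}$. If $i<l\le q+1$ and $h_l<g\le h_{l-1}$, then $a_i\equiv\pm a_l\pmod{2^g}$ and so $t_g(a_i)=a_i-a_l$. Summation by parts yields
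\begin{equation}\label{eq:ident}
e(a_i)=\sum_{g=i}^qh_gE_g\quad\text{ and }\quad\kappa_i+\frac1n\sum_{l=i+1}^{q+1}(h_{l-1}-h_l)(\kappa_i-\kappa_l)=a_i\,.
\end{equation}
Suppose that an admissible tariff has $\pi(a_i)>\kappa_i$, with $i$ maximal. Then $\pi(a_i-a_l)>\kappa_i-\kappa_l$ for all $l>i$, and~\eqref{eq:adm} fails for $j=a_i$. Thus $\rho\le\kappa_1$.

For the converse we introduce coins. For each $j\in[a]\sm\{a_1,\dots,a_q\}$ there is an \emph{ordinary} coin of size $j$, value $e(j)$, and price $\pi_0(j)$. For each $g\in[q]$ there is a \emph{special} coin $g$ of size $E_g$, value $h_gE_g$, and price $nE_g/(n+h_g)$. For $j\le a$, let $\pi(j)$ be the least price of a multiset of coins with total size at least $j$. This defines a tariff with $\pi(j)\le j$. It satisfies $\pi(j)\le\pi_0(j)$ for ordinary $j$, as well as $\pi(a_i-a_l)\le\kappa_i-\kappa_l$ for $i<l\le q+1$. By~\eqref{eq:ident} it is admissible.

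We claim that every multiset of total size $a_i$, other than the set of special coins $i,\dots,q$, has total value less than $e(a_i)$. We use downward induction on $i$ and the estimate
\begin{equation}\label{eq:elow}
e(t)\ge\sum_{l=1}^{g-1}(t-2^{l-1})>(g-2)t\qquad\text{for }t\ge2^{g-1}\,.
\end{equation}
Special coins $g<i$ are too large to occur. If the special coin $i$ occurs, remove it and apply induction. If a largest coin is a special coin $g>i$, then all sizes are at most $2^{h_{i+1}}$, and the total value is at most $h_{i+1}a_i\le(h_i-2)a_i<e(a_i)$. Finally, suppose that a largest coin is ordinary. Then it is not the only coin. By~\eqref{eq:elow}, every coin of size $t$ has value less than $e(t)+2t$. So adding the other coins one at a time and applying~\eqref{eq:super} proves the claim.

A coin of size $t$ and value $y$ has price $t-y/n+O(n^{-2})$, and values are integers. Hence the special coins $1,\dots,q$ form the cheapest multiset of size $a$. Larger multisets cost at least $(a+1)(1-h/n)>a$. Therefore $\rho\ge\pi(a)=\kappa_1$.
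\end{proof}

\section{Local lemmata}\label{sec:local}

Set $\eps=2^{-10h}$ and $\eta=\eps/(10C_0+18)$, so that $1/\eta=O(1)$. The \emph{weight} of a vertex $x$ of a complex $\cS$ is $w(x)=\sum_{x\in F\in\cS}1/|F|$. Put $b(t)=\sum_{F\in\cR(t)}1/(|F|+1)$. Frankl's argument consists of the two relations
\begin{equation}\label{eq:frankl}
\sum_xw(x)=|\cS|-1\quad\text{ and }\quad w(x)\ge b(d_\cS(x))\,,
\end{equation}
the second being Theorem~\ref{thm:katona} for the \emph{link} $\{F\sm\{x\}\colon x\in F\in\cS\}$. By convexity and~\eqref{eq:iso} we have $b(t)\ge t/(1+\frac12\log t)$ for $t\ge1$. Thus $b$ is unbounded and
\begin{equation}\label{eq:small}
b(t)\ge ct\qquad\text{for }t\le N/2\,.
\end{equation}
We compare $b$ with the piecewise linear function $\ell(t)=cN\pi_0(t/N)$.

\begin{lemma}\label{lem:b}
For $t\in\NN_0$ let $g(t)$ be the minimum of $N$ and the distance from $t$ to $\{0,N,\dots,aN\}$. Then
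\[
b(t)\ge\ell(t)+\frac{g(t)}{8n^2}-\frac an\,.
\]
\end{lemma}

\begin{proof}
For $0\le j\le a$ we have
\[
b(jN)\ge\sum_{H\in\cR(j)}\sum_{i=0}^k\binom ki\Big(\frac1{i+1}-\frac{|H|}{(i+1)(i+2)}\Big)\ge\frac{j(2N-1)}n-\frac{2Ne(j)}{n^2}=\ell(jN)-\frac jn\,.
\]
Let $t=(j+\tau)N$ with $0<\tau\le1$. The members of $\cR(t)\sm\cR(jN)$ are the sets $H\cup F$, where $H$ is fixed and $F\in\cR(\tau N)$. They have fewer than $2n$ elements. For $j=a$ this gives $b(t)\ge b(aN)+\tau N/(2n)$, which by monotonicity settles all $t\ge aN$.

Now let $j<a$. The function
\begin{equation}\label{eq:f}
f(i)=\frac1{i+1}+\frac{\min\{i,2n-1\}}{4n^2}
\end{equation}
is nonincreasing. Harris's inequality for $f(|H|+|F|)$ yields
\[
b(t)\ge(1-\tau)b(jN)+\tau b\big((j+1)N\big)+\frac{\tau Nk/2-\|\cR(\tau N)\|}{4n^2}\,.
\]
By~\eqref{eq:iso} the last numerator is at least $\frac12N\tau\log(1/\tau)\ge\frac12N\min\{\tau,1-\tau\}=\frac12g(t)$.
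\end{proof}

\begin{dfn}
A \emph{piece} of \emph{type} $j\in[a]$ is a copy of $\cR(2jN)\cong2^{[n]}*\cR(j)$. An \emph{apex} of a piece is a vertex lying in all its maximal edges. A vertex $x$ of a complex $\cS$ is \emph{tame} if it is an apex of a piece $\cP(x)$ with $|\St(x)\triangle\cP(x)|\le\eps N$, where $\St(x)=\{F\colon F\cup\{x\}\in\cS\}$.
\end{dfn}

A piece $\cP$ of type $j$ has $n$ apexes of degree $jN$ and at most $h$ further vertices, with degrees $t_i(j)N$. Hence every set not in $\cP$ has a subset of size at most $h$ that is not in $\cP$. As maximal edges have at least $n$ elements, any two pieces satisfy
\begin{equation}\label{eq:far}
\cP\subseteq\cP'\quad\text{ or }\quad|\cP\sm\cP'|\ge2^{n-h}>3\eps N\,.
\end{equation}
In particular, $\cP(x)$ is unique.

\begin{lemma}\label{lem:tame}
A vertex $x$ of degree $t\ge N/2$ with $w(x)\le\ell(t)+\eta N/n^2$ is tame.
\end{lemma}

\begin{proof}
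By~\eqref{eq:frankl} and Lemma~\ref{lem:b} we have $g(t)\le9\eta N$, so $|t-jN|\le9\eta N$ for some $j\in[a]$. Let $\cA$ be the link of $x$. All edges of $\cA$ and $\cR(t)$ have size at most $\log t<2n$. Theorem~\ref{thm:katona} for the function~\eqref{eq:f}, followed by Lemma~\ref{lem:b}, gives
\[
\|\cR(t)\|-\|\cA\|\le4n^2\big(w(x)-b(t)\big)\le5\eta N\,.
\]
By Theorem~\ref{thm:EKL}, the link differs in at most $(5C_0+9)\eta N=\eps N/2$ sets from a copy of $\cR(jN)$ avoiding $x$. The join of this copy with $2^{\{x\}}$ is the required piece.
\end{proof}

The next two lemmata deal with the edges missing from a piece and with the additional edges attached to it.

\begin{lemma}\label{lem:missing}
Let $\cQ$ be a subcomplex of a piece $\cP$, let $\cM=\cP\sm\cQ$ have size $u$, and let $A$ be a set of $n$ apexes of $\cP$.
\begin{enumerate}
\item[(a)] If $u\ge1$, then $c\sum_{x\in A}d_\cM(x)\ge u\big(2-\frac{\log u}n\big)$.
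\item[(b)] If $u\le4n$, then at least $n/2$ vertices $x\in A$ satisfy $d_\cM(x)\ge u-O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The system $\cM$ is closed under adding vertices of $A$. So~\eqref{eq:iso} gives $\sum_{F\in\cM}|A\sm F|\le\frac12u\log u$, which is~(a).

For each of the at most $a$ edges $H\in\cP$ disjoint from $A$, the system $\cG_H=\{A\sm F\colon F\in\cM,\ F\sm A=H\}$ is empty or a complex. By~\eqref{eq:frankl} we have $\sum_{x\in A}\sum_Hb(d_{\cG_H}(x))\le u\le4n$. For at least $n/2$ vertices $x$ the inner sum is at most $8$, and then $u-d_\cM(x)=\sum_Hd_{\cG_H}(x)=O(1)$.
\end{proof}

Given a complex $\cS$ and a piece $\cP$, let $A_0$ be the set of those apexes of $\cP$ which lie in at most $2\eps N$ edges of $\cS\sm\cP$. To \emph{peel off} $\cP$ means to pass to the complex $\cS'=\{F\in\cS\colon F\cap A_0=\vn\}$. In this situation we write
\[
\cQ=\cP\cap\cS\,,\qquad\cM=\cP\sm\cS\,,\qquad u=|\cM|\,,\qquad\cE=\cS\sm(\cS'\cup\cP)\,,
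\]
so that
\begin{equation}\label{eq:split}
\cS=\cS'\cup\cQ\cup\cE\quad\text{ and }\quad|\cS|-|\cS'|=|\cQ|+|\cE|-|\cQ\cap\cS'|\,.
\end{equation}

\begin{lemma}\label{lem:extra}
Let $\sigma$ be the number of sets in $\cE$ of size at most $h+1$. Then $c\|\cE\|\le|\cE|-\sigma/2$. Moreover, $\cE$ covers at most $\sigma$ vertices outside $V(\cP)$, and $\sigma\ge1$ unless $\cE=\vn$.
\end{lemma}

\begin{proof}
Order $A_0$. For $x\in A_0$, let $\cE_x$ consist of the sets in $\cE$ of size at least $h+2$ whose first vertex in $A_0$ is $x$. Each $F\in\cE_x$ has a subset $G\notin\cP$ of size $h+2$ containing $x$, and deleting from $F$ any vertex outside $G$ gives another member of $\cE_x$. By~\eqref{eq:iso} and $|\cE_x|\le2\eps N=2^{n-10h}$,
\[
\|\cE_x\|\le\Big(h+2+\frac{n-10h}2\Big)|\cE_x|\le\frac{|\cE_x|}c\,.
\]
The remaining $\sigma$ sets satisfy $c|F|\le1/2$, and the first assertion follows. Every vertex outside $V(\cP)$ covered by $\cE$ forms a $2$-set in $\cE$ with a vertex of $A_0$. Finally, a minimal member of $\cE$ has size at most $h+1$.
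\end{proof}

\section{Peeling}\label{sec:peel}

The lower bound in Theorem~\ref{thm:main} follows from an inequality that holds for all complexes, whatever their degrees.

\begin{theorem}\label{thm:price}
Let $m\in[k]$ and let $\pi$ be a tariff satisfying~\eqref{eq:near}. Suppose that~\eqref{eq:adm} holds for $j<a$, and that it holds for $j=a$ once $m/(2N)$ is added to its right side. Put $p(t)=cN\pi(t/N)$ and $P(t)=p(\min\{t,aN-m\})$. Then there is $L=2^{O(1)}$ such that every complex $\cS$ satisfies
\[
\sum_{x\in V(\cS)}P(d_\cS(x))\le\Big(1+\frac LN\Big)|\cS|\,.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:price}]
Let $\pi_\star$ be an admissible tariff with $\pi_\star(a)=\rho$. Obtain $\pi_1$ from $\pi_0$ by adding $1/n$ at all integers $j\ge a$. By~\eqref{eq:super}, this is a tariff with $\pi_1(j)\le j$. It satisfies~\eqref{eq:adm} for $j<a$ and violates it by at most $1/n$ for $j=a$. In view of Fact~\ref{fa:opt}, Theorem~\ref{thm:price} applies to $\pi=(1-\xi)\pi_\star+\xi\pi_1$, where $\xi=mn/(2N)$. Since $cN\xi=m$ and $\pi_1(a)-\rho\ge1/n-O(n^{-2})$, we get
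\[
P(aN-m)\ge cN\rho+m\big(\pi_1(a)-\rho\big)-cm\ge\frac{2N\rho-m-O(1)}n\,.
\]
If $\delta(\cS)>aN-m$, then Theorem~\ref{thm:price} and $P\le caN$ give $|\cS|/|V(\cS)|\ge P(aN-m)-2aL/n$. Together with~\eqref{eq:upper}, this proves the estimate.

For fixed $a$, the admissible tariffs form a polytope, defined by finitely many inequalities whose coefficients are rational functions of $k$. By Cramer's rule, its vertices come from a finite list of vectors of rational functions. A rational function has constant sign for large $k$, so the same member of the list is feasible and optimal for all large $k$.
\end{proof}

We turn to Theorem~\ref{thm:price}. The first step is to find a piece that can be peeled off. We state this in a form that also serves in Section~\ref{sec:exact}.

\begin{lemma}\label{lem:peel}
Let $j_0\in[a]$ and $P\colon\NN_0\to\RR$. Suppose that $P(t)\le\ell(t)+O(N/n^3)$ for all $t$, and that $P(t)\le b(t)$ for $t\le(j_0-\frac12)N$. If a complex $\cS$ satisfies $\sum_xP(d_\cS(x))>|\cS|$, then there is a piece $\cP$ of type at least $j_0$ with
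\[
u\le\eps N\quad\text{ and }\quad|V(\cP)\sm A_0|=O(1)\,.
\]
In particular, $|\cQ\cap\cS'|\le2^{O(1)}$.
\end{lemma}

\begin{proof}
Call $w(x)-P(d_\cS(x))$ the \emph{excess} of $x$. The excesses have a negative sum, and by Lemma~\ref{lem:b} each is at least $-O(N/n^3)$. A vertex $x$ with negative excess has degree greater than $(j_0-\frac12)N$. By Lemma~\ref{lem:tame} it is tame, and $\cP(x)$ has type at least $j_0$.

Let $\cP_i=\cP(x_i)$, $i\in[q]$, be the distinct inclusion-maximal pieces among all $\cP(x)$ of type at least $j_0$. They cover all vertices with negative excess. So $q\ge1$, and the positive excesses add up to $O(qN/n^2)$.

Let $y$ be an apex of $\cP_i$. Since $|\cP_i\sm\cS|\le\eps N$, we have $d_\cS(y)\ge N/2$ and $|\cP_i\sm\St(y)|\le2\eps N$. If $y$ is tame, then~\eqref{eq:far} and maximality give $\cP(y)=\cP_i$. Consequently the set $A_0$ belonging to $\cP_i$ contains all tame apexes of $\cP_i$. It also follows that $x_{i'}$ is not an apex of $\cP_i$ for $i'\ne i$.

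Now suppose that $y$ is not tame and is an apex of $\lambda\ge1$ of the pieces $\cP_i$. By Lemma~\ref{lem:tame} its excess is at least $\eta N/(2n^2)$. For each of these $\lambda$ pieces, at least $N/2-\eps N\ge N/4$ edges of $\cS$ consist of apexes of $\cP_i$ and contain both $x_i$ and $y$. These edges have size at most $2n$, and by the previous paragraph they are distinct for different $i$. So $w(y)\ge\lambda N/(8n)$, while $P\le3aN/n$. The excess of $y$ is therefore at least
\[
\max\Big\{\frac{\eta N}{2n^2},\ \Big(\frac\lambda8-3a\Big)\frac Nn\Big\}\ge\frac{\lambda\eta N}{96an^2}\,.
\]
Summing over $y$ shows that there are only $O(q)$ pairs $(y,i)$ in which $y$ is an apex of $\cP_i$ that is not tame. Some $\cP_i$ occurs in $O(1)$ of these pairs, and it is the desired piece.
\end{proof}

For the rest of this section let $m$, $\pi$, $p$, and $P$ be as in Theorem~\ref{thm:price}. Then $P$ is nondecreasing and subadditive, and $P(t)\le ct$.

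\begin{claim}\label{cl:piece}
If $\cQ$ is a subcomplex of a piece $\cP$ and $\cM=\cP\sm\cQ$ has size $u\le\eps N$, then $\sum_yP(d_\cQ(y))\le|\cQ|+O(1)$.
\end{claim}

\begin{proof}
Let $\cP$ have type $j$, and let $A$ be a set of $n$ apexes. Put $m'=m$ if $j=a$, and $m'=0$ otherwise. Our assumptions on $\pi$ imply that
\[
\Delta=m'+|\cP|-\sum_yp(d_\cP(y))=m'+2N\Big(j-\pi(j)-\frac1n\sum_i\pi(t_i(j))\Big)
\]
satisfies $\Delta\ge0$ and $\Delta\ge2N(\pi_0(j)-\pi(j))$. By~\eqref{eq:near}, the slope $\gamma=\pi(j)-\pi(j-1)$ obeys
\begin{equation}\label{eq:slope}
0\le1-\gamma\le\frac{ah}n\quad\text{ and }\quad1-\gamma\le\frac{e(j)-e(j-1)}n+\frac\Delta{2N}+O(n^{-2})\le\frac{2h+1}n+\frac\Delta{2N}\,.
\end{equation}
For $x\in A$ we have $P(d_\cQ(x))\le p(jN)-c\gamma\max\{d_\cM(x),m'\}$. Hence
\begin{equation}\label{eq:gain}
|\cQ|-\sum_yP(d_\cQ(y))\ge\Delta-m'-u+c\gamma\sum_{x\in A}\max\{d_\cM(x),m'\}\,.
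\end{equation}

\emph{First case: $u\le4n$.} Estimate $\lceil n/2\rceil$ of the summands by Lemma~\ref{lem:missing}(b) and the others by $m'$. The sum is then at least $\frac n2(u+m')-O(n)$. So the right side of~\eqref{eq:gain} is at least $-(1-\gamma)(u+m')-O(1)\ge-O(1)$.

\emph{Second case: $u>4n$.} By Lemma~\ref{lem:missing}(a) and~\eqref{eq:slope}, the right side of~\eqref{eq:gain} is at least
\[
\Delta-m'+u\Big(1-\frac{\log u}n\Big)-2(1-\gamma)u\ge u\Big(1-\frac{\log u+4h+2}n\Big)-n\,.
\]
The last expression is concave in $u$, and it is positive for both $u=4n$ and $u=\eps N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:price}]
We use induction on $|\cS|$ and may assume $\sum_xP(d_\cS(x))>|\cS|$. By~\eqref{eq:near} and~\eqref{eq:small}, Lemma~\ref{lem:peel} applies with $j_0=1$. Peel off the piece it provides. By~\eqref{eq:split}, subadditivity, Claim~\ref{cl:piece}, and Lemma~\ref{lem:extra},
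\[
\sum_xP(d_\cS(x))-\sum_xP(d_{\cS'}(x))\le\sum_xP(d_\cQ(x))+c\|\cE\|\le|\cQ|+|\cE|+O(1)\le|\cS|-|\cS'|+L
\]
for some $L=2^{O(1)}$ that does not depend on $\cS$. Moreover, $|\cS|-|\cS'|\ge2N-\eps N-2^{O(1)}\ge N$. So the right side is at most $(1+L/N)(|\cS|-|\cS'|)$, and the induction hypothesis for $\cS'$ completes the proof.
\end{proof}

\section{Exact values}\label{sec:exact}

Let $a=2^r\pm1$ with $r\ge2$, and take $\nu$, $\theta$, and $\alpha_\star$ from Construction~\ref{con:exact}. In view of~\eqref{eq:astar}, Theorem~\ref{thm:exact} follows from the next statement, which needs no divisibility assumption.

\begin{theorem}\label{thm:lower}
Every complex $\cS_0$ with $\delta(\cS_0)\ge aM$ satisfies $|\cS_0|\ge\alpha_\star|V(\cS_0)|$.
\end{theorem}

For the proof we use the tariff with $\pi(j)=\theta j$ for even $j\le a$ and $\pi(j)=\theta j+1-\theta$ for odd $j\le a$. This time we put $p(t)=cM\pi(t/M)$. The function $p$ is nondecreasing and subadditive, and it equals $\alpha_\star$ from $aM$ onwards. Its slopes are at most $c$, with equality on $[0,M]$ and on $[(a-1)M,aM]$.

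For $1<j<a$ we have $\cR(j)\subseteq2^{[r]}$, so $e(j)\le2r\lfloor j/2\rfloor$. If $a=2^r-1$, this is strict, because the vertex $r$ has degree $\max\{0,j-2^{r-1}\}<\lfloor j/2\rfloor$. If $a=2^r+1$, then $\nu-r>2/a$. Hence
\[
\pi_0(j)-\pi(j)=\frac{2\nu\lfloor j/2\rfloor}{n+\nu}-\frac{e(j)}n
\]
is at least $1/(an)$ for $1<j<a$. It is zero for $j\le1$ and $O(n^{-2})$ for $j=a$. Define
\[
P(t)=\begin{cases}\min\{b(t),\,p(t)+1\}&\text{ if }t\le(a-\frac12)N\,,\\ p(t)&\text{ otherwise.}\end{cases}
\]
Since $p(t)=cN\pi(t/N)+O(1/n)$, this function satisfies the hypotheses of Lemma~\ref{lem:peel} with $j_0=a$. Furthermore, Lemma~\ref{lem:b} gives
\begin{equation}\label{eq:Pp}
P(t)\ge p(t)-O(1/n)\ \text{ for all }t\,,\qquad P(t)=p(t)+1\ \text{ for }\tfrac32N\le t\le(a-\tfrac12)N\,.
\end{equation}

Starting from $\cS_0$, we peel off pieces of type $a$ supplied by Lemma~\ref{lem:peel} until we reach a complex $\cS_1$ with $\sum_yP(d_{\cS_1}(y))\le|\cS_1|$. In each step we make nonnegative payments to the vertices, of total at most the number of deleted edges. At the end each $y\in V(\cS_1)$ is paid $P(d_{\cS_1}(y))$. It suffices to arrange that every vertex receives at least $\alpha_\star$ altogether.

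Consider a step from $\cS$ to $\cS'$. Write its piece as $\cP=2^A*\cH$, where $|A|=n$ and $\cH$ is as in~\eqref{eq:H}. The \emph{loss} of a vertex $y$ in this step is $p(d_\cS(y))-p(d_{\cS'}(y))$. We call the step \emph{perfect} if $A_0=A$, $\cE=\vn$, and $u=a$. We shall use the identity
\begin{equation}\label{eq:budget}
n\alpha_\star+\sum_{y\in V(\cH)}2\theta cMd_\cH(y)=cM\big(n+(a-1)\theta(n+\nu)\big)=2aM\,.
\end{equation}

\begin{claim}\label{cl:imperfect}
In a step that is not perfect, we can pay every vertex its loss and, in addition, give a bonus of at least $1/O(1)$ to every vertex outside $A_0$ whose degree drops.
\end{claim}

\begin{proof}
The loss of $y$ is at most $p(d_\cQ(y))+cd_\cE(y)$. For $y\in A\sm A_0$ this bound can be lowered by $c\eps N$, because then
\[
p(d_\cQ(y))+cd_\cE(y)+p(d_{\cS'}(y))\ge\alpha_\star-c\eps N+p(2\eps N)=\alpha_\star+c\eps N\,.
\]
Also, $|\cQ\cap\cS'|$ is at most $a$ if $A_0=A$, and at most $2^{O(1)}\le c\eps N-1$ in any case. Let $R$ be what is left of $|\cS|-|\cS'|$ after all losses are paid. By~\eqref{eq:split} and Lemma~\ref{lem:extra},
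\[
R\ge\Big(|\cQ|-a-\sum_yp(d_\cQ(y))\Big)+\frac\sigma2+|A\sm A_0|\,.
\]
For $x\in A$ we have $p(d_\cQ(x))=\alpha_\star-c\max\{0,d_\cM(x)-a\}$. For $y\in V(\cH)$ we have $p(d_\cQ(y))\le2\theta cMd_\cH(y)+O(1/n)$. By~\eqref{eq:budget} and $|\cQ|=2aM+2a-u$, the bracket is at least
\[
a-u+c\sum_{x\in A}\max\{0,d_\cM(x)-a\}-O(1/n)\,.
\]
This is at least $-O(1/n)$ for $u=a$, and at least $1/2$ for $u<a$. For $u>a$, Lemma~\ref{lem:missing}(a) bounds it from below by $u(1-\frac{\log u}n)-a-O(1/n)$, which is at least $1/2$ by concavity on $[a+1,\eps N]$. As the step is not perfect, it follows that $R\ge(\sigma+1)/5$. By Lemmata~\ref{lem:extra} and~\ref{lem:peel}, at most $\sigma+O(1)$ vertices need a bonus.
\end{proof}

Now consider a perfect step. Every set in $\cM$ meets $A$, since otherwise $u\ge2^n$. So exactly $2aM$ edges are deleted. Outside $A$, only the vertices $y\in V(\cH)$ are affected. Their degrees drop by
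\[
2Md_\cH(y)+z_y\,,\quad\text{ where }z_y=d_\cH(y)-d_\cM(y)\in[-a,a]\,.
\]
For integers $|z|\le a^2$, put $\chi(z)=z$ if $z\le0$ and $\chi(z)=nz/(n-z)$ if $z>0$. Thus $\chi(z)=z+O(1/n)$. We have $b(M)=cM$. The last $z$ sets of $\cR(M)$ have size at least $k-z$, and the sets following $\cR(M)$ are $[k]$, $\{k+1\}$, $\{1,k+1\}$, and so on. Therefore
\begin{equation}\label{eq:chi}
b(M-z)\ge cM-\chi(z)/n\quad\text{ and }\quad b(M+2)\ge cM+1/2\,.
\end{equation}

\begin{claim}\label{cl:perfect}
In a perfect step there are reals $\psi_y=O(1)$, $y\in V(\cH)$, with nonpositive sum, such that $\psi_y=\chi(z_y)$ for all $y\in B$. If $a=2^r+1$, then moreover $\psi_v\ge rz_v$, and even $\psi_v\ge r(z_v+1)$ when $z_v<0$.
\end{claim}

\begin{proof}
Let $\cU\subseteq2^B$ be closed under taking supersets. Then $d_\cU(y)\ge|\cU|/2$ for all $y\in B$. The edge boundary of $\cU$ has size $2\|\cU\|-r|\cU|$, and the $r$-dimensional cube is $r$-edge-connected. So
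\begin{equation}\label{eq:up}
\|\cU\|\ge\tfrac r2(|\cU|+1)\qquad\text{if }\vn\ne\cU\ne2^B\,.
\end{equation}
For $F\subseteq A$, put $\cM_F=\{H\subseteq B\colon F\cup H\in\cM\}$.

\emph{First case: $a=2^r-1$.} If some $\cM_F$ equals $\cH$, then it accounts for all of $\cM$, and every $z_y$ vanishes. Otherwise~\eqref{eq:up}, applied to the systems $\cM_F\cup\{B\}$, gives $\|\cM_F\|\ge\frac r2|\cM_F|$ for all $F$. Then $\sum_yz_y\le\frac r2(a-1)-\frac r2a\le-1$, and so $\sum_y\chi(z_y)<0$.

\emph{Second case: $a=2^r+1$.} Define $\psi_v=-\sum_{y\in B}\chi(z_y)$ and $t=d_\cM(v)=1-z_v$. The systems $\cM_F$ have total size $a-t$, whence $z_y\le(t-1)/2$ for all $y\in B$. As the $z_y$ are integers, $t=0$ implies $\psi_v\ge r$, and $t\in\{1,2\}$ implies $\psi_v\ge0$. For $t\ge3$ it is enough to check $\sum_{y\in B}z_y\le r(t-2)-r/2$. If $t\ge4$, this follows from $z_y\le(t-1)/2$. If $t=3$, then $0<a-t<2^r$, so~\eqref{eq:up} applies to some $\cM_F$ and gives $\sum_{y\in B}z_y\le r/2$.
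\end{proof}

In a perfect step we pay $\alpha_\star$ to each apex, and $2\theta cMd_\cH(y)+\psi_y/n$ to each $y\in V(\cH)$. By~\eqref{eq:budget} we can afford this. By the subadditivity of $p$, each of these payments is at least the corresponding loss minus $O(1/n)$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $y\in V(\cS_0)$. Let $I$, $Z$, and $\Psi$ be the sums of $d_\cH(y)$, $z_y$, and $\psi_y$ over all perfect steps with $y\in V(\cH)$. If $2I\ge a+1$, then $y$ receives at least $(a+1)\theta cM-O(1/n)>\alpha_\star$. So assume $2I\le a-1$. Then there are fewer than $a$ such steps, $|Z|\le a^2$, and $\Psi=O(1)$.

The losses of $y$ and the number $p(d_{\cS_1}(y))$ add up to $p(d_{\cS_0}(y))=\alpha_\star$. By~\eqref{eq:Pp}, the vertex $y$ thus receives at least $\alpha_\star-O(1/n)$, not counting bonuses. We are done if it ever gets a bonus, or if its final payment is $p(d_{\cS_1}(y))+1$. Assume that neither happens.

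Let $t$ be the degree of $y$ just before its deletion or, if $y$ is never deleted, its degree in $\cS_1$. Until that moment its degree has dropped only in perfect steps, so
\[
t\ge(a-2I)M-Z\,.
\]
Suppose first that $t>(a-\frac12)N$, as is always the case if $y$ is deleted. Then the last payment to $y$ is at least $p(t)$. If $I=0$, this equals $\alpha_\star$. If $I\ge1$, then $p(t)\ge\alpha_\star-cM$, and $y$ has already received more than $cM$.

In the remaining case $y\in V(\cS_1)$ and $P(t)=b(t)$. By~\eqref{eq:Pp} we have $t<\frac32N$, which forces $2I=a-1$. Thus $y$ receives at least $(a-1)\theta cM+\Psi/n+b(M-Z)$, and it remains to prove
\begin{equation}\label{eq:last}
b(M-Z)+\Psi/n\ge cM\,.
\end{equation}
Either $y$ has occurred just once, as a vertex of $B$, or it has always played the role of $v$. In the former case $\Psi=\chi(Z)$, and~\eqref{eq:last} follows from~\eqref{eq:chi}. In the latter case Claim~\ref{cl:perfect} gives $\Psi\ge rZ\ge\chi(Z)$ if $Z\ge0$, and $\Psi\ge0$ if $Z=-1$, so the first part of~\eqref{eq:chi} applies again. For $Z\le-2$ we use its second part together with $\Psi=O(1)$.
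\end{proof}

\end{document}
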